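\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\formt}{\mathbf{t}}
\newcommand{\forma}{\mathbf{a}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\app}{\sigma_{\mathrm{ap}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=9mm}

\begin{document}

\title{Pseudo Numerical Ranges and the Mean Value Property}
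\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the spectral inclusion theorem of Gerhat and Tretter for holomorphic form families of type (a) and operator families of type (B). It rests on the mean value property of harmonic functions and on the identity theorem, and it needs neither normal families nor Hurwitz' theorem. We also shorten the proofs of their enclosures for $2\times2$ operator matrix functions. For operator matrices with separated diagonal entries, a direct estimate shows that their enclosure holds without any dominance assumption.
\end{abstract}

\maketitle

\section{Introduction}

Damped wave equations and many other evolution problems lead to operator functions $T(\lambda)$, $\lambda\in\Omega$, with unbounded values. Two sets suggest themselves for locating the spectrum $\sigma(T)=\{\lambda\in\Omega:0\in\sigma(T(\lambda))\}$, the \emph{numerical range} and the \emph{pseudo numerical range},
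\begin{equation}\label{eq:ranges}
 W(T)=\{\lambda\in\Omega:0\in W(T(\lambda))\},\quad
 W_\Psi(T)=\big\{\lambda\in\Omega:0\in\overline{W(T(\lambda))}\big\}.
\end{equation}
The same definitions apply to families of forms. For bounded holomorphic functions, the enclosure of $\sigma(T)$ by $\overline{W(T)}$ under a non-degeneracy condition is classical, see \cite[Thm.~26.6]{Markus} and also \cite{Wagenhofer}.

The unbounded case was settled by Gerhat and Tretter. Their first main result \cite[Thm.~3.3]{GT} concerns a holomorphic form family $\formt$ of type (a) and the associated operator family $T$. It states that if
\begin{equation}\label{eq:cond}
 0\notin\overline{W\big(\formt^{(k)}(\mu)|_\Dd\big)}
 \quad\text{for some $k\in\N_0$, $\mu\in\Omega$ and some core $\Dd$ of $\formt(\mu)$},
\end{equation}
then
\begin{equation}\label{eq:main}
 \sigma(T)\subseteq W_\Psi(\formt)=\overline{W(\formt)}\cap\Omega,
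\end{equation}
and that $\formt$ may be replaced by $T$ in \eqref{eq:main} if $\dom T(\lambda)$ is constant.

Our main purpose is a simpler proof of this theorem, see Theorem~\ref{thm:main}. The proof in \cite{GT}, the only one we know of, combines the theorems of Montel and Hurwitz with three further ingredients: Kato's relative bounds \cite[Eqn.~VII.(4.7)]{Kato} and a version of them for derivatives, a diagonal sequence to remove the core from \eqref{eq:cond}, and a separate theorem \cite[Thm.~2.8]{GT} for the inclusion $\overline{W(\formt)}\cap\Omega\subseteq W_\Psi(\formt)$. We use none of these. Instead of locating the zeros of a limit function, we observe that a zero-free holomorphic function $\varphi$ with $|\varphi|\le M$ satisfies
\[
 |\varphi(\lambda)|^4\le M^3|\varphi(\lambda_0)|
\]
near $\lambda_0$. So, off $\overline{W(\formt)}$, vectors that make $\formt(\lambda_0)$ small make $\formt(\lambda)$ small on a whole disc. This is a \emph{linear} condition on $\formt(\lambda)$, and the identity theorem passes it on to $\formt^{(k)}(\mu)$. All remaining claims follow from continuity and coercivity in the form norm.

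The tools themselves are known. Viewing $\formt$ as a bounded holomorphic family on the form domain goes back to Kato; we follow Vogt and Voigt \cite{VV}, who combine this with the Lax--Milgram lemma. The displayed estimate is a form of Harnack's inequality, which Derkach, Hassi and Malamud \cite{DHM} used to propagate spectral properties of Nevanlinna families. Applying the identity theorem modulo a closed subspace is the device in the proof of Vitali's theorem by Arendt and Nikolski \cite{AN}.

The second main result of \cite{GT} encloses the approximate point spectrum of a $2\times2$ operator matrix function by means of its Schur complements \cite[Thms.~5.1, 5.3]{GT}. Here we keep the method, elimination of one component, but treat all cases by one lemma, see Theorem~\ref{thm:schur}. The double sector enclosure \cite[Thm.~6.1]{GT}, which was derived from these results and improves \cite[Thm.~5.2]{Tretter}, turns out to need neither Schur complements nor any of its four alternative dominance hypotheses, see Theorem~\ref{thm:sector}.

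Section~\ref{sec:forms} collects the textbook facts that we use, and Section~\ref{sec:main} contains the proof of the main theorem. Sections~\ref{sec:schur} and~\ref{sec:sector} deal with operator matrices and are independent of Section~\ref{sec:main}. No result of \cite{GT} enters our proofs.

All Hilbert spaces are complex and non-zero, $L(\Hh)$ is the space of bounded operators on $\Hh$, and $\Omega\subseteq\C$ is open and connected. We write $B_r(\lambda)$ for the open disc of radius $r$ about $\lambda$.

\section{Pseudo numerical ranges and holomorphic form functions}
\label{sec:forms}

In this section we fix the setting and represent a family of type (a) by bounded operators on its form domain.

The numerical range of a form $\forma$ in $\Hh$ is $W(\forma)=\{\forma[f]:f\in\dom\forma,\ \|f\|=1\}$, and that of an operator $A$ is the one of the form $(Af,g)$. In \cite{GT} the pseudo numerical range is defined as $\bigcap_{\varepsilon>0}\bigcup_{\|B\|<\varepsilon}W(T+B)$, and likewise for forms. This agrees with \eqref{eq:ranges}: such a $B$ changes $(T(\lambda)f,f)$ by less than $\varepsilon$ if $\|f\|=1$, and a value $z$ with $|z|<\varepsilon$ is cancelled by $B=-zI$.

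We use the following standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=11mm]
\item If $\forma$ is sectorial with vertex $0$ and semi-angle $\vartheta<\pi/2$, then
\[
 |\forma[f,g]|\le(1+\tan\vartheta)(\re\forma[f])^{1/2}(\re\forma[g])^{1/2}.
\]
If $\forma$ is closed and sectorial with vertex $\gamma$, then $\dom\forma$ is a Hilbert space with the norm $(\re\forma[f]+(1-\gamma)\|f\|^2)^{1/2}\ge\|f\|$. The form $\forma$ is bounded on this space, and the cores of $\forma$ are its dense subspaces \cite[\S\,VI.1]{Kato}.
\item If, in addition, $\forma$ is densely defined, the associated operator $A$ is given by $Af=h$ if and only if $f\in\dom\forma$ and $\forma[f,g]=(h,g)$ for all $g\in\dom\forma$. Its domain is a core of $\forma$ \cite[Thm.~VI.2.1]{Kato}.
\item If $\Vv$ is a Hilbert space and $F:\Omega\to L(\Vv)$ is such that all functions $(F(\cdot)f,g)_\Vv$ are holomorphic, then $F$ is holomorphic in norm \cite[Thm.~III.3.12]{Kato}.
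\item (Lax--Milgram) If $G\in L(\Vv)$ satisfies $|(Gf,f)_\Vv|\ge c\|f\|_\Vv^2$ for some $c>0$ and all $f\in\Vv$, then $G$ is bijective and $\|G^{-1}\|\le1/c$.
\end{enumerate}

A family $\formt(\lambda)$, $\lambda\in\Omega$, of densely defined closed sectorial forms is \emph{holomorphic of type} (a) if all $\formt(\lambda)$ have the same domain $\Vv$ and $\formt(\cdot)[f]$ is holomorphic for each $f\in\Vv$. We put $\formt^{(k)}(\lambda)[f]=(\formt(\cdot)[f])^{(k)}(\lambda)$. The family $T$ of associated operators is said to be \emph{of type} (B).

The norms that (F1) assigns to the forms $\formt(\lambda)$ are all complete and dominate the norm of $\Hh$. By the closed graph theorem they are equivalent. We fix one of them and call it $\|\cdot\|_\Vv$. Then, for each $\lambda\in\Omega$, there are $c_\lambda>0$ and $F(\lambda)\in L(\Vv)$ with
\begin{gather}
 \|f\|_\Vv^2\le c_\lambda\big(|\formt(\lambda)[f]|+\|f\|^2\big),\qquad f\in\Vv,\label{eq:garding}\\
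 \formt(\lambda)[f,g]=(F(\lambda)f,g)_\Vv,\qquad f,g\in\Vv.\label{eq:F}
\end{gather}
By polarisation and (F3), $F$ is holomorphic, and $\formt^{(k)}(\lambda)[f]=(F^{(k)}(\lambda)f,f)_\Vv$. In particular, $\formt^{(k)}(\lambda)[f]/\|f\|^2$ is a continuous function of $f\in\Vv\setminus\{0\}$, so that
\begin{equation}\label{eq:dense}
 \overline{W\big(\formt^{(k)}(\lambda)|_\Ee\big)}=\overline{W\big(\formt^{(k)}(\lambda)\big)}
 \quad\text{for every dense subspace $\Ee$ of $\Vv$.}
\end{equation}

\section{Spectral enclosure via the mean value property}
\label{sec:main}

In this section we prove the main theorem, with the small addition that its conclusion holds on every core.

\begin{thm}\label{thm:main}
Suppose that the family $\formt$ of type \textnormal{(a)} satisfies \eqref{eq:cond}, and let $T$ be the associated family of type \textnormal{(B)}. Then, for every core $\Ee$ of $\formt(\mu)$,
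\[
 \sigma(T)\subseteq W_\Psi(T)=W_\Psi(\formt)=\overline{W(\formt)}\cap\Omega=\overline{W(\formt|_\Ee)}\cap\Omega .
\]
If $\dom T(\lambda)$ does not depend on $\lambda$, then also $W_\Psi(T)=\overline{W(T)}\cap\Omega$.
\end{thm}

The proof is based on the following lemma.

\begin{lem}\label{lem:key}
Let $\Vv$ be a Hilbert space, $F:\Omega\to L(\Vv)$ holomorphic and $\{f_n\}_n$ a bounded sequence in $\Vv$. Suppose that the functions $\varphi_n=(F(\cdot)f_n,f_n)_\Vv$ have no zeros in a common neighbourhood of $\lambda_0\in\Omega$. If $\varphi_n(\lambda_0)\to0$, then $\varphi_n^{(k)}(\mu)\to0$ for all $k\in\N_0$ and $\mu\in\Omega$.
\end{lem}

\begin{proof}
Choose $r,M>0$ with $B_{3r}(\lambda_0)\subseteq\Omega$ and $0<|\varphi_n|\le M$ on $B_{3r}(\lambda_0)$ for all $n$. On this disc $u_n=\log(M/|\varphi_n|)$ is harmonic and non-negative. If $\lambda\in B_r(\lambda_0)$, then $B_r(\lambda_0)\subseteq B_{2r}(\lambda)\subseteq B_{3r}(\lambda_0)$, and the mean value property gives
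\[
 \pi r^2u_n(\lambda_0)=\int_{B_r(\lambda_0)}u_n\le\int_{B_{2r}(\lambda)}u_n=4\pi r^2u_n(\lambda).
\]
Since $u_n(\lambda_0)\to\infty$, it follows that $\varphi_n(\lambda)\to0$. Thus $F$ maps $B_r(\lambda_0)$ into the subspace
\[
 \Nn=\{G\in L(\Vv):(Gf_n,f_n)_\Vv\to0\},
\]
which is closed because $\{f_n\}_n$ is bounded. By the identity theorem, the holomorphic function $F+\Nn$ with values in $L(\Vv)/\Nn$ vanishes on all of $\Omega$. So do its derivatives, i.e.\ $F^{(k)}(\mu)\in\Nn$.
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{thm:main}}]
The spaces $\Dd$, $\Ee$ and $\dom T(\lambda)$ are dense in $\Vv$. Hence \eqref{eq:dense} yields $W_\Psi(T)=W_\Psi(\formt)=W_\Psi(\formt|_\Ee)$ and $0\notin\overline{W(\formt^{(k)}(\mu))}$.

First let $\lambda_0\in\Omega\setminus W_\Psi(\formt)$. Then $\|f\|^2$ is bounded by a multiple of $|\formt(\lambda_0)[f]|$, so \eqref{eq:garding} gives $c>0$ with
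\[
 |(F(\lambda_0)f,f)_\Vv|\ge c\|f\|_\Vv^2,\qquad f\in\Vv.
\]
As $F$ is continuous, this persists near $\lambda_0$ with $c/2$ in place of $c$, whence $\lambda_0\notin\overline{W(\formt)}$. Moreover, by (F4), for each $h\in\Hh$ there is exactly one $f\in\Vv$ with $\formt(\lambda_0)[f,g]=(h,g)$ for all $g\in\Vv$, and $\|f\|\le\|h\|/c$. By (F2) this means $\lambda_0\notin\sigma(T)$.

Now let $\lambda_0\in W_\Psi(\formt)$ and choose $f_n\in\Ee$ with $\|f_n\|=1$ and $\formt(\lambda_0)[f_n]\to0$. By \eqref{eq:garding}, $\{f_n\}_n$ is bounded in $\Vv$. If $\lambda_0$ were not in $\overline{W(\formt|_\Ee)}$, Lemma~\ref{lem:key} would apply and give $\formt^{(k)}(\mu)[f_n]\to0$, a contradiction.

We have shown that
\[
 \sigma(T)\cup\big(\overline{W(\formt)}\cap\Omega\big)\subseteq W_\Psi(\formt)\subseteq\overline{W(\formt|_\Ee)}\cap\Omega .
\]
Since $W(\formt|_\Ee)\subseteq W(\formt)$, the first claim follows. The second one is the case $\Ee=\dom T(\mu)$, for then $W(\formt|_\Ee)=W(T)$.
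\end{proof}

\begin{rem}
Lemma~\ref{lem:key} also proves the companion result \cite[Thm.~3.5]{GT}. Let $T$ be of type (A), i.e.\ the operators $T(\lambda)$ are closed with common domain $\Vv$ and $T(\cdot)f$ is holomorphic for $f\in\Vv$. Assume \eqref{eq:cond} with $T$ in place of $\formt$. The graph norms on $\Vv$ are equivalent, and \eqref{eq:F}, \eqref{eq:dense} hold for the forms $(T(\lambda)f,g)$ as before. Unit vectors $f_n$ with $T(\lambda_0)f_n\to0$ are bounded in $\Vv$, so the lemma forces $\lambda_0\in\overline{W(T)}$. Thus the approximate point spectrum $\app(T)=\{\lambda\in\Omega:0\in\app(T(\lambda))\}$ lies in $\overline{W(T)}\cap\Omega$.
\end{rem}

\section{Spectral enclosures via Schur complements}
\label{sec:schur}

In this section we consider densely defined operator matrices
\[
 \Ll(\lambda)=\begin{pmatrix}A(\lambda)&B(\lambda)\\C(\lambda)&D(\lambda)\end{pmatrix},\qquad
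 \dom\Ll(\lambda)=\Dd_1(\lambda)\oplus\Dd_2(\lambda),\qquad\lambda\in\Omega,
\]
in $\Hh_1\oplus\Hh_2$, where $\Dd_1=\dom A\cap\dom C$ and $\Dd_2=\dom B\cap\dom D$. All arguments are pointwise, so we mostly omit $\lambda$. The Schur complements are
\[
 S_1=A-BD^{-1}C\ \text{ on }\rho(D),\qquad S_2=D-CA^{-1}B\ \text{ on }\rho(A),
\]
with their natural domains; here $\rho(D)=\Omega\setminus\sigma(D)$ is the resolvent set of the family $D$. For $\lambda\in\rho(D)$, the vectors in $\dom\Ll$ annihilated by the second row of $\Ll$ are precisely $(w,-D^{-1}Cw)$ with $w\in\dom S_1$, and
\begin{equation}\label{eq:graph}
 \Ll(w,-D^{-1}Cw)=(S_1w,0).
\end{equation}

The quadratic numerical range $W^2(\Ll)$ consists of all $\lambda\in\Omega$ for which
\[
 \Ll_{f,g}=\begin{pmatrix}(Af,f)&(Bg,f)\\(Cf,g)&(Dg,g)\end{pmatrix}
\]
is singular for some unit vectors $f\in\Dd_1$, $g\in\Dd_2$. As in \cite{GT}, we set $W^2_\Psi(\Ll)=\bigcap_{\varepsilon>0}\bigcup_{\|\Bb\|<\varepsilon}W^2(\Ll+\Bb)$, and we write $W^2_{\Psi,2}(\Ll)$ for the subset obtained from block diagonal $\Bb$ only.

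\begin{thm}\label{thm:schur}
Let $\lambda\in\app(\Ll)$, and let the following conditions refer to the values of the entries at $\lambda$.
\begin{enumerate}
\item Let $\lambda\in\rho(A)\cap\rho(D)$. Suppose that $C$ is $A$-bounded and $B$ is $D$-bounded, or that $A$ is $C$-bounded, $D$ is $B$-bounded and $B$, $C$ are boundedly invertible. Then $\lambda\in\app(S_1)\cup\app(S_2)$.
\item Let $\lambda\in\rho(D)$ and $C\subseteq\pm B^*$. If $A$ is accretive, $\mp D$ is sectorial with vertex $0$ and $B$ is $D$-bounded, then $\lambda\in\app(S_1)$.
\item Let $\lambda\in\rho(A)$ and $C\subseteq\pm B^*$. If $\mp D$ is accretive, $A$ is sectorial with vertex $0$ and $C$ is $A$-bounded, then $\lambda\in\app(S_2)$.
\end{enumerate}
Moreover, without any of these conditions,
\begin{equation}\label{eq:chain}
 \app(S_i)\subseteq W_\Psi(S_i)\subseteq W^2_{\Psi,2}(\Ll)\subseteq W^2_\Psi(\Ll),\qquad i=1,2.
\end{equation}
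\end{thm}

\begin{rem}
Part (i) with \eqref{eq:chain} is \cite[Thm.~5.1]{GT}. Parts (ii) and (iii) sharpen \cite[Thm.~5.3]{GT}, which allows the alternatives $\lambda\in W_\Psi(D)$ and $\lambda\in W_\Psi(A)$, respectively, and therefore needs dimension conditions for the enclosure by $W^2_{\Psi,2}(\Ll)$.
\end{rem}

\begin{lem}\label{lem:row}
Let $\lambda\in\rho(D)\setminus\app(S_1)$. Suppose that $B$ is $D$-bounded, or that $C$ is boundedly invertible and $A$ is $C$-bounded. If $x_n=(u_n,v_n)\in\dom\Ll$ and $\Ll x_n\to0$, then $u_n\to0$.
\end{lem}

\begin{proof}
Let $k_n$ be the second component of $\Ll x_n$. Put $y_n=(0,D^{-1}k_n)$ in the first case and $y_n=(C^{-1}k_n,0)$ in the second. Then $y_n\in\dom\Ll$, $y_n\to0$ and $\Ll y_n\to0$, and the second row of $\Ll$ annihilates $x_n-y_n$. By \eqref{eq:graph}, the first component $w_n$ of $x_n-y_n$ satisfies $S_1w_n\to0$. As $S_1$ is bounded below, $w_n\to0$ and hence $u_n\to0$.
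\end{proof}

We also need the following well-known cancellation, comp.\ the proof of \cite[Thm.~5.3]{GT}. If $C\subseteq\pm B^*$, $x=(u,v)\in\dom\Ll$ and $\Ll x=(h,k)$, then $(Cu,v)=\pm\overline{(Bv,u)}$ and thus
\begin{equation}\label{eq:cancel}
 \big|(Au,u)\mp\overline{(Dv,v)}\big|=\big|(h,u)\mp\overline{(k,v)}\big|\le\|\Ll x\|\,\|x\|.
\end{equation}

\begin{proof}[Proof of Theorem \textnormal{\ref{thm:schur}}]
Choose unit vectors $x_n=(u_n,v_n)$ with $\Ll x_n\to0$.

(i) If the claim failed, Lemma~\ref{lem:row} and its counterpart with $\Hh_1$, $\Hh_2$ interchanged would give $u_n\to0$ and $v_n\to0$, which is impossible.

(ii) Put $G=\mp D$. By \eqref{eq:cancel} and accretivity, $\re(Gv_n,v_n)\to0$. The inequality in (F1), applied to the form of $G$ and the vectors $G^{-1}v_n$, $v_n$, yields
\[
 \|v_n\|^2\le(1+\tan\vartheta)\,\|G^{-1}\|^{1/2}\,\|v_n\|\,\big(\re(Gv_n,v_n)\big)^{1/2}\to0 .
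\]
So $\|u_n\|\to1$, and Lemma~\ref{lem:row} shows that $\lambda\in\app(S_1)$. For (iii), take $G=A$ and interchange $\Hh_1$ and $\Hh_2$.

In \eqref{eq:chain} only the middle inclusion needs a proof, and by symmetry we may take $i=1$. Let $\lambda\in W_\Psi(S_1)$ and $\varepsilon>0$. Choose a unit vector $f\in\dom S_1$ such that $s=(S_1f,f)$ satisfies $|s|<\varepsilon$, and write $-D^{-1}Cf=\beta g$ with $\beta\ge0$ and a unit vector $g\in\Dd_2$. By \eqref{eq:graph}, $\Ll_{f,g}$ maps $(1,\beta)$ to $(s,0)$. Hence $\Ll_{f,g}-\diag(s,0)$ is singular, and so $\lambda\in W^2(\Ll-\diag(sI,0))$.
\end{proof}

\section{Application to operator matrices with separated diagonal}
\label{sec:sector}

In this section $\Aa$ is a constant operator matrix with entries $A$, $B$, $C$, $D$ and domain $\Dd_1\oplus\Dd_2$ as above. For $\tau\in[0,\pi/2]$, let $\Sigma_\tau=\{z\in\C:|\arg z|\le\tau\}$, where $\arg0=0$.

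Spectral gaps about the imaginary axis for matrices with $A$ and $-D$ accretive have been studied e.g.\ in \cite{LT}, \cite{Tretter} and \cite[Sect.~6]{FJVWZ}. The next theorem is \cite[Thm.~6.1]{GT} with all hypotheses on maximality and relative boundedness removed.

\begin{thm}\label{thm:sector}
Suppose that $C\subseteq B^*$ and
\[
 \re W(D)\le\delta<0<\alpha\le\re W(A),\qquad W(A)\cup W(-D)\subseteq\Sigma_\tau .
\]
Then
\[
 \app(\Aa)\subseteq\Sigma:=\{z\in\Sigma_\tau\cup(-\Sigma_\tau):\re z\notin(\delta,\alpha)\}.
\]
If $\rho(\Aa)$ contains a point outside $\Sigma$, then $\sigma(\Aa)\subseteq\Sigma$.
\end{thm}

\begin{proof}
Let $\lambda\notin\Sigma$ and let $x=(u,v)\in\dom\Aa$ be a unit vector. By \eqref{eq:cancel} for $\Aa-\lambda$, we have $\|(\Aa-\lambda)x\|\ge|z|$, where
\[
 z=(Au,u)-\overline{(Dv,v)}-\lambda\|u\|^2+\overline\lambda\|v\|^2 .
\]
If $\delta<\re\lambda<\alpha$, then
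\[
 \re z\ge\min\{\alpha-\re\lambda,\ \re\lambda-\delta\}>0.
\]
Otherwise $\theta=|\arg\lambda|$ lies in $(\tau,\pi-\tau)$. Let $\omega=\pm(\pi/2-\tau)$, with the sign of $\im\lambda$. Multiplication by $\mathrm{e}^{\mathrm{i}\omega}$ maps $\Sigma_\tau$ into the closed right half-plane, and $\Sigma_\tau$ contains $(Au,u)$ and $-\overline{(Dv,v)}$. Therefore
\begin{align*}
 \re(\mathrm{e}^{\mathrm{i}\omega}z)&\ge|\lambda|\big(\sin(\theta-\tau)\|u\|^2+\sin(\theta+\tau)\|v\|^2\big)\\
 &\ge|\lambda|\min\{\sin(\theta-\tau),\ \sin(\theta+\tau)\}>0.
\end{align*}
In both cases the bound is independent of $x$, so $\lambda\notin\app(\Aa)$.

Finally, $\C\setminus\Sigma$ is connected, being the union of a strip and at most two open sectors which meet it. If it contains a point of $\rho(\Aa)$, then $\Aa$ is closed and $\partial\sigma(\Aa)\subseteq\app(\Aa)\subseteq\Sigma$. Hence $\C\setminus\Sigma\subseteq\rho(\Aa)$.
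\end{proof}

\end{document}
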